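\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1_n}
\newcommand{\zero}{\mathbf 0_n}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title{Counting the equilibria of a networked bivirus epidemic model\\
using a single homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the equilibria of the networked bivirus
Susceptible-Infected-Susceptible (SIS) model. Anderson and Ye showed that, when
the equilibria are hyperbolic, their indices sum to one, provided that the
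healthy equilibrium and any unstable boundary equilibrium are left out. The
difficulty is that some equilibria on the boundary of the state space must be
counted and others must not. Existing approaches handle this by a local
construction or a local index calculation at each of them. We give a short
proof which needs neither. The requirement that each infection vector be
nonnegative is replaced by the requirement that its entries exceed the current
growth rate of that virus. The resulting region contains exactly the equilibria
to be counted, all as interior points, and one straight-line homotopy evaluates
the sum. The only tools are the Perron--Frobenius Theorem and the homotopy
invariance of the Brouwer degree.
\end{abstract}

\noindent\textbf{Key words.} susceptible-infected-susceptible (SIS) model,
competing viruses, coexistence equilibria, Brouwer degree, Metzler matrices

\smallskip
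\noindent\textbf{AMS subject classifications.} 92D30, 37C25, 55M25, 15B48

\section{Introduction}

A basic purpose of an epidemic model is to predict which infections will
persist in a population, and at what level. For a single virus spreading over
a strongly connected network under the Susceptible-Infected-Susceptible (SIS)
mechanism, the answer has long been known: either the virus dies out, or it
settles at a unique endemic equilibrium~\cite{LY}.

The picture is richer when two viruses compete for the same hosts. The
resulting bivirus model has been examined in, e.g.,
\cite{CHL,SS,Liu,YAL}. Besides the healthy equilibrium, it has two `boundary'
equilibria, at each of which one virus survives alone, and it may have several
`coexistence' equilibria, at which both survive. The stability of a boundary
equilibrium is decided by one eigenvalue~\cite{YAL}, but the coexistence
equilibria are much harder to locate or classify.

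Anderson and Ye~\cite[Theorem~3.3]{AY} obtained a general constraint on them:
the indices of the coexistence equilibria and the stable boundary equilibria
sum to one. Their argument studies the trajectories near each part of the
boundary, enlarges the state space by a bump at each stable boundary
equilibrium, and transfers the dynamics to a sphere, where the
Poincar\'e--Hopf Theorem is applied. As they point out, the model also falls
within the scope of an index theorem of Hofbauer~\cite{Hof}, and that theorem
has since been applied to three competing viruses~\cite{GYAU}.

The contribution of this paper is a simpler proof of the counting formula,
resting on one observation. Let $x^i$ be the vector of fractions infected with
virus~$i$, and let $\sigma_i$ be the exponential rate at which that virus would
grow if the susceptible fractions were frozen at their current values. We
replace the physical constraint $x^i\geq\zero$ by
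\[
x^i\gg\sigma_i\one .
\]
At an equilibrium, a virus which is present has $x^i\gg\zero$ and $\sigma_i=0$,
and so meets the new constraint. A virus which is absent meets it precisely
when $\sigma_i<0$, that is, when it cannot invade. The inequality therefore
selects the equilibria to be counted and makes them interior points. It also
survives a deformation of the vector field into an affine one, for which the
count is immediate.

The rest of the paper has four parts. Section~\ref{sec:background} sets out
the model and the two standard tools. Section~\ref{sec:main} states the
theorem, relates the argument to earlier ones, and gives the proof.
Section~\ref{sec:example} works out the region in a small example, and
Section~\ref{sec:conclusions} concludes.

\section{Background Material, Epidemic Dynamics and Degree Theory}
\label{sec:background}

\subsection{Notation and Linear Algebra Background}

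For $y,z\in\R^n$, we write $y\geq z$ if $y_j\geq z_j$ for every $j$, we write
$y>z$ if in addition $y\neq z$, and we write $y\gg z$ if $y_j>z_j$ for every
$j$. The vectors $\one$ and $\zero$ have all entries equal to $1$ and $0$. For
a real $n\times n$ matrix $M$, the spectral radius is $\rho(M)$, and
$\sigma(M)$ is the largest real part of an eigenvalue. Thus $\sigma(M)$ is
continuous in $M$ and is at least $\operatorname{tr}(M)/n$. Since nonreal
eigenvalues occur in conjugate pairs, a nonsingular $M$ with $\nu$ eigenvalues
in the open left half plane has
\begin{equation}\label{eq:sign}
\sign\det M=(-1)^{\nu}.
\end{equation}

A matrix is Metzler if its off-diagonal entries are nonnegative. We use three
standard Perron--Frobenius facts about a Metzler matrix $M$, see
\cite[Chapters~2 and~6]{BP}.
\begin{enumerate}
\item[(P1)] $\sigma(M)$ is an eigenvalue of $M$, with a left eigenvector
$u>\zero$. Hence $y\geq\zero$ and $My\ll\zero$ imply $\sigma(M)<0$, because
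$\sigma(M)u^\top y=u^\top My<0$.
\item[(P2)] If $\sigma(M)<0$, then $-M^{-1}=\int_0^\infty e^{Mt}\,dt$ is
nonnegative. Hence $My\leq\zero$ implies $y\geq\zero$.
\item[(P3)] If $M$ is irreducible, $y>\zero$ and $My=\zero$, then $y\gg\zero$
and $\sigma(M)=0$.
\end{enumerate}

\subsection{Dynamics of bivirus networks}

There are $n$ populations, and $x^i_j$ is the fraction of population $j$
infected with virus $i\in\{1,2\}$. For $x=(x^1,x^2)\in\R^{2n}$, put
\[
s(x)=\one-x^1-x^2,\qquad S(x)=\diag(s(x)),
\]
so that $s(x)$ lists the susceptible fractions. With healing rates
$D^i=\diag(\delta^i_1,\dots,\delta^i_n)$ and nonnegative $n\times n$ matrices
$B^i$ of infection rates, the bivirus equations are
\begin{equation}\label{eq:bivirus}
\dot x^i=f^i(x)=\big[-D^i+S(x)B^i\big]x^i,\qquad i=1,2.
\end{equation}
The vector field $f=(f^1,f^2)$ is defined on all of $\R^{2n}$, but the states
of physical interest form the set
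\[
\Xi_{2n}=\{x:\ x^1\geq\zero,\ x^2\geq\zero,\ s(x)\geq\zero\}.
\]
We adopt the two standing assumptions of~\cite{AY}.

\begin{assumption}\label{ass:1}
All $\delta^i_j$ are positive, and both $B^1$ and $B^2$ are irreducible.
\end{assumption}

\begin{assumption}\label{ass:2}
Both $\rho((D^1)^{-1}B^1)$ and $\rho((D^2)^{-1}B^2)$ exceed $1$.
\end{assumption}

\noindent The second is equivalent to $\sigma(-D^i+B^i)>0$ for $i=1,2$, see
\cite[Proposition~1]{Liu}.

An equilibrium in $\Xi_{2n}$ is called \emph{healthy}, \emph{boundary} or
\emph{coexistence} according as both, exactly one or neither of $x^1,x^2$ is
zero. It is \emph{nondegenerate} if the Jacobian $J(x)$ of $f$ is nonsingular
there, and \emph{hyperbolic} if $J(x)$ has no eigenvalue on the imaginary axis.
When $x^2=\zero$, differentiation of \eqref{eq:bivirus} gives
\begin{equation}\label{eq:jac}
J(x)=\begin{bmatrix}
-D^1+S(x)B^1-\diag(B^1x^1)&-\diag(B^1x^1)\\
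0&-D^2+S(x)B^2
\end{bmatrix}.
\end{equation}

\subsection{Homotopy invariance of the degree}

The only topological result we need is that a signed count of zeros is
unchanged by a deformation in which no zero meets the boundary.

\begin{theorem}\label{thm:degree}
Let $h:\R^N\times[0,1]\to\R^N$ be smooth, and let $\W$ be a bounded, relatively
open subset of $\R^N\times[0,1]$ such that $h$ has no zero in
$\overline{\W}\setminus\W$. Put
$Z_\tau=\{x:(x,\tau)\in\W,\ h(x,\tau)=0\}$. Suppose that, for $\tau=0$ and
$\tau=1$, the matrix $\partial_xh(x,\tau)$ is nonsingular at each
$x\in Z_\tau$. Then $Z_0$ and $Z_1$ are finite, and
\[
\sum_{x\in Z_0}\sign\det\partial_xh(x,0)
=\sum_{x\in Z_1}\sign\det\partial_xh(x,1).
\]
\end{theorem}

This is the textbook homotopy invariance of the Brouwer degree, in the form
which lets the domain vary with the parameter, see
\cite[Chapter~2]{Lloyd}.\footnote{It follows at once from the form with a fixed
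domain. Given $\tau_0$, choose an open set $U\supset Z_{\tau_0}$ with
$\overline U\times\{\tau_0\}\subset\W$. The zeros of $h$ in $\W$ form a compact
set, so for $\tau$ near $\tau_0$ we still have $Z_\tau\subset U$ and
$\overline U\times\{\tau\}\subset\W$. By excision, the degree of
$h(\cdot,\tau)$ on the section of $\W$ equals its degree on $U$, and is
therefore locally constant in $\tau$.}
It places no condition on the shape of $\W$ or on the smoothness of its
boundary.

\section{Main Result}\label{sec:main}

The following is the counting theorem of \cite[Theorem~3.3]{AY}. It is stated
there for hyperbolic equilibria; nondegeneracy, which is weaker, is enough.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:1} and~\ref{ass:2} hold, and suppose that every
equilibrium of \eqref{eq:bivirus} in $\Xi_{2n}$ is nondegenerate. List these
equilibria, omitting the healthy equilibrium and every unstable boundary
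equilibrium. If the Jacobian at the $k$-th of them has $n_k$ eigenvalues in the
open left half plane, then the list is finite and
\begin{equation}\label{eq:count}
\sum_k(-1)^{n_k}=1 .
\end{equation}
\end{theorem}

Three earlier lines of work bear on the proof. First, the aim of placing the
stable boundary equilibria inside the region while discarding the unstable ones
comes from~\cite{AY}, where a related idea is credited to Glass~\cite{Glass}.

Second, and closest, is Hofbauer's index theorem~\cite{Hof}, see also
\cite[Chapter~13]{HS} and~\cite{Baum}. Its method is to add a small immigration
term to the vector field and let that term tend to zero. Carried out for
\eqref{eq:bivirus}, it requires a global count of the perturbed zeros, followed
by a local analysis: one constructs a branch of perturbed zeros at each
equilibrium by the Implicit Function Theorem, decides which branches enter
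$\Xi_{2n}$, shows by compactness that there are no other zeros, and passes to
the limit in the Jacobians. We borrow the immigration term. However, it need
not be small here, and the global count alone gives \eqref{eq:count}, so the
local analysis disappears.

Third, competition systems are often treated using the fixed point index in
cones~\cite{Amann,Dancer}, which calls for a separate formula for the index at
each boundary solution. Testing against a principal eigenvector, as in (P1), is
a familiar step there. We need no such formula, since every zero that we count
is an interior one. The ingredient which is new, to our knowledge, is the
region \eqref{eq:W} below.

\subsection{The homotopy and the region}

For $(x,\tau)\in\R^{2n}\times[0,1]$ and $i=1,2$, define
\begin{equation}\label{eq:h}
M^i=-D^i+(1-\tau)S(x)B^i,\qquad
\sigma_i=\sigma(M^i),\qquad
h^i(x,\tau)=M^ix^i+\tfrac{\tau}{3}D^i\one ,
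\end{equation}
where the dependence of $M^i$ and $\sigma_i$ on $(x,\tau)$ is suppressed. Then
$h=(h^1,h^2)$ runs along a straight line from $h^i(x,0)=f^i(x)$ to
$h^i(x,1)=D^i(\frac13\one-x^i)$. Define two subsets of $\R^{2n}\times[0,1]$ by
\begin{align}
\W&=\{(x,\tau):\ s(x)\gg\zero,\ \ x^1\gg\sigma_1\one,\ \ x^2\gg\sigma_2\one\},
\label{eq:W}\\
\K&=\{(x,\tau):\ s(x)\geq\zero,\ \ x^1\geq\sigma_1\one,\ \ x^2\geq\sigma_2\one\}.
\notag
\end{align}
By continuity of $\sigma_i$, the set $\W$ is relatively open and
$\overline{\W}\subset\K$. On $\K$, each $M^i$ is Metzler with diagonal entries
at least $-\bar\delta$, where $\bar\delta=\max_{i,j}\delta^i_j$. Hence
$x^i\geq\sigma_i\one\geq-\bar\delta\one$ there, and together with
$x^1+x^2\leq\one$ this shows that $\K$ is bounded.

Observe also that
\begin{equation}\label{eq:s}
h(x,\tau)=0\ \text{ and }\ s(x)\geq\zero
\quad\Longrightarrow\quad s(x)\gg\zero .
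\end{equation}
Indeed, if $s_j(x)=0$, the $j$-th entry of $h^i=0$ reads $x^i_j=\tau/3$ for both
$i$, giving $s_j(x)=1-2\tau/3>0$, a contradiction.

\subsection{Location of the zeros}

The first lemma shows that the region selects the right equilibria.

\begin{lemma}\label{lem:select}
Let $x\in\Xi_{2n}$ be a nondegenerate equilibrium of \eqref{eq:bivirus}. If $x$
is the healthy equilibrium or an unstable boundary equilibrium, then
$(x,0)\notin\K$. Otherwise, $(x,0)\in\W$.
\end{lemma}

\begin{proof}
Take $\tau=0$. By \eqref{eq:s}, $s(x)\gg\zero$, so each $M^i$ is an irreducible
Metzler matrix, and $M^ix^i=\zero$. If $x^i\neq\zero$, then (P3) gives
$x^i\gg\zero=\sigma_i\one$. Thus $(x,0)\in\W$ at a coexistence equilibrium. At
the healthy equilibrium, $\sigma_1>0$ by Assumption~\ref{ass:2}, so
$(x,0)\notin\K$.

Now let $x$ be a boundary equilibrium, say with $x^1\gg\zero$ and $x^2=\zero$.
The triangular matrix \eqref{eq:jac} has diagonal blocks
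$P=M^1-\diag(B^1x^1)$ and $M^2$. Since $B^1x^1=S(x)^{-1}D^1x^1\gg\zero$, the
Metzler matrix $P$ satisfies $Px^1=-\diag(B^1x^1)x^1\ll\zero$, and so
$\sigma(P)<0$ by (P1). Also by (P1), $\sigma_2$ is an eigenvalue of $J(x)$, and
hence is nonzero. If $\sigma_2<0$, then $x$ is stable and $(x,0)\in\W$. If
$\sigma_2>0$, then $x$ is unstable and $(x,0)\notin\K$.
\end{proof}

The second lemma shows that no zero reaches the boundary of the region during
the deformation.

\begin{lemma}\label{lem:trap}
Suppose that $(x,\tau)\in\K$ and $h(x,\tau)=0$. Then $x\in\Xi_{2n}$. If
moreover $\tau>0$, then $(x,\tau)\in\W$.
\end{lemma}

\begin{proof}
Each $M^i$ is Metzler, and $M^ix^i=-\frac\tau3D^i\one\leq\zero$. If
$\sigma_i<0$, then $x^i\geq\zero$ by (P2). If $\sigma_i\geq0$, then
$x^i\geq\sigma_i\one\geq\zero$ by the definition of $\K$. Hence $x\in\Xi_{2n}$.

If $\tau>0$, then $M^ix^i\ll\zero$, so (P1) gives $\sigma_i<0$, and therefore
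$x^i\geq\zero\gg\sigma_i\one$. Since $s(x)\gg\zero$ by \eqref{eq:s}, we have
$(x,\tau)\in\W$.
\end{proof}

\subsection{Completion of proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:trap}, a zero of $h$ in $\K$ either has $\tau>0$ and lies in
$\W$, or has $\tau=0$ and is an equilibrium in $\Xi_{2n}$. In the latter case
it lies in $\W$ by Lemma~\ref{lem:select}. So $h$ has no zero in
$\overline{\W}\setminus\W$, and by the same two lemmas, $Z_0$ is exactly the
list of equilibria in Theorem~\ref{thm:main}.

At $\tau=1$, the only zero is $x^1=x^2=\frac13\one$. It lies in $\W$, because
$s(x)=\frac13\one$ and $\sigma_i=\sigma(-D^i)<0$, and its Jacobian determinant
is $\det(-D^1)\det(-D^2)>0$. Theorem~\ref{thm:degree} and \eqref{eq:sign} now
show that $Z_0$ is finite and that
\[
\sum_k(-1)^{n_k}=\sum_{x\in Z_0}\sign\det J(x)=1 .
\]
This proves the theorem.\hfill$\square$

\subsection{Consequences of Theorem~\ref{thm:main}}

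The proof made no use of the existence or uniqueness of the boundary
equilibria. Recalling from~\cite{LY} that there are exactly two of them, one
recovers the conclusions about coexistence which were drawn from
\eqref{eq:count} in~\cite{AY}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, let $b\in\{0,1,2\}$ be the
number of stable boundary equilibria. Let $k_e$ and $k_o$ be the numbers of
coexistence equilibria with $n_k$ even and odd, respectively. Then
$k_e-k_o=1-b$. In particular, the number of coexistence equilibria is even if
$b=1$, and is odd, hence nonzero, if $b=0$ or $b=2$.
\end{corollary}

\begin{proof}
Each stable boundary equilibrium has $n_k=2n$ and contributes $1$ to
\eqref{eq:count}.
\end{proof}

\section{Numerical example}\label{sec:example}

The region can be found by hand when there is one population. Take $n=1$,
$D^1=D^2=1$, $B^1=3$ and $B^2=2$. At $\tau=0$ we have $\sigma_1=3s-1$ and
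$\sigma_2=2s-1$, so the section of $\W$ is
\[
x^1+x^2<1,\qquad 4x^1+3x^2>2,\qquad 2x^1+3x^2>1 .
\]
This is the open triangle with vertices $(\frac12,0)$, $(2,-1)$ and $(-1,2)$.
It extends below the $x^1$-axis and contains the stable boundary equilibrium
$(\frac23,0)$, whose eigenvalues are $-2$ and $-\frac13$. The healthy
equilibrium $(0,0)$ and the unstable boundary equilibrium $(0,\frac12)$ both
lie outside its closure. Thus \eqref{eq:count} has the single term $(-1)^2=1$.

\section{Conclusions}\label{sec:conclusions}

We have proved the counting formula of Anderson and Ye by one application of
homotopy invariance, on a region obtained by comparing each infection vector
with its own growth rate. The argument involves no study of trajectories, no
change of manifold and no limiting process. The other results of~\cite{AY},
namely the genericity of hyperbolicity and the Morse inequalities obtained
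under an additional Morse--Smale assumption, are separate from the counting
formula and have not been addressed. It would be of interest to know whether a
region of the same kind can simplify the latter.

\end{document}
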